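\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\OO}{{\mathrm O}}
\newcommand{\Ric}{{\mathrm{Ric}}}
\newcommand{\Rm}{{\mathrm{Rm}}}
\newcommand{\Rc}{\mathring{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Generalized Ricci solitons without rotational symmetry]{Three-dimensional positively curved generalized Ricci solitons without rotational symmetry}
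\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\theta\in(0,\pi)$, we construct a one-parameter family of complete, positively curved, steady generalized Ricci solitons of gradient type on $\R^3$, with nowhere vanishing torsion and asymptotic to a sector of angle $\theta$. They are pairwise non-homothetic and not rotationally symmetric, and they are the counterparts of Lai's flying wings for the generalized Ricci flow. Conversely, a complete positively curved steady gradient soliton in dimension three arises from our construction whenever its potential has a maximum point at which the torsion is small compared with the curvature. Such a soliton is therefore $\OO(2)$-symmetric, and it is rotationally symmetric if it is asymptotic to a ray.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ and a closed $3$-form $H$ on a connected oriented manifold $M$ form a {\em steady generalized Ricci soliton} ({\em steady GRS}) if some vector field $X$ satisfies
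\begin{equation}\label{GRS}
\Ric_g=-\frac12\mathcal L_Xg+\frac14\cH_{g,H},\qquad d\,d_g^*H=-\mathcal L_XH,
\end{equation}
where $(\cH_{g,H})_{ij}=H_{ikl}H_j{}^{kl}$. The form $H$ is called the {\em torsion}. When $X=\n f$, the soliton is {\em of gradient type} and $f$ is its {\em potential}. Solutions of \eqref{GRS} move by diffeomorphisms under the generalized Ricci flow
\[
\tfrac{\partial}{\partial t}g=-2\Ric_g+\tfrac12\cH_{g,H},\qquad \tfrac{\partial}{\partial t}H=-d\,d^*_gH,
\]
for which we refer to \cite{GFS}. They are preserved by the homotheties $(g,H)\mapsto(ag,aH)$, $a>0$, and for $H\equiv0$ they are the steady Ricci solitons.

\smallskip

Much is known about complete steady gradient Ricci solitons in dimension three. Bryant \cite{Bry} constructed the rotationally symmetric one, and Brendle \cite{Bre} proved that it is the only non-flat non-collapsed one. Lai \cite{Lai1,Lai3} found further positively curved examples, the {\em flying wings}, whose asymptotic cones are sectors of arbitrary angle in $(0,\pi)$. In \cite{Lai2} she showed that every positively curved example is $\OO(2)$-symmetric, and that Bryant's is the only one asymptotic to a ray.

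For $H\not\equiv0$, Podest\`a and Raffero \cite{PR} obtained a one-parameter family of complete, positively curved, $\SO(3)$-invariant steady GRS on $\R^3$, indexed by a number $q<-\frac{35}{12}$. Cochran and Womack \cite{CW} then classified the complete $\SO(3)$-invariant solitons, showing that the non-compact ones correspond to $6q+5\le0$. Pino Carmona \cite{Pin} found explicit complete examples with $\SO(2)\times\R$ symmetry. In all these works the symmetry reduces \eqref{GRS} to ordinary differential equations. To our knowledge, no non-compact positively curved three-dimensional example with $H\not\equiv0$ was known outside the rotationally symmetric class, and no symmetry theorem was available. Our main result enlarges the family of \cite{PR} by a second parameter.

\begin{mtheorem}
For every $\theta\in[0,\pi)$ there exist $t_\theta>0$ and complete, positively curved, steady generalized Ricci solitons of gradient type $(g_{\theta,t},H_{\theta,t})$ on $\R^3$, $0<t<t_\theta$, such that $H_{\theta,t}$ vanishes nowhere and the asymptotic cone of $g_{\theta,t}$ is a sector of angle $\theta$ (a ray if $\theta=0$). The metrics of this two-parameter family are pairwise non-homothetic. For $\theta=0$ they are $\SO(3)$-invariant. For $\theta>0$ they are $\Z_2\times\OO(2)$-invariant and admit no effective isometric action of $\SO(3)$.
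\end{mtheorem}

The proof uses no symmetry Ansatz, and it also yields a classification of solitons with small torsion (Theorem \ref{IntroCLASS}). Let us outline it. In Section \ref{SecEq} we put $H=\sqrt{2\e}\,e^f\vol_g$, with $\e\ge0$ constant, and reduce \eqref{GRS} to the system
\begin{equation}\label{Sys}
\Ric+\n^2f=\e e^{2f}g,\qquad R+|\n f|^2=1+5\e e^{2f}.
\end{equation}
The second equation is a conservation law for the first one, normalized so as to fix the scale. We call a triple $(g,f,\e)$ on a $3$-manifold {\em admissible} if it solves \eqref{Sys}, the metric $g$ is complete and has positive sectional curvature, and $f$ attains its maximum, which equals $0$. Let $K(x)$ be the least sectional curvature at $x$. Given $\kappa>0$, an admissible triple is {\em $\kappa$-admissible} if $K(p)\ge\kappa$ at some maximum point $p$ of $f$, called the {\em tip}.

The curvature of a flying wing decays very fast in most directions, so a small perturbation could destroy its positivity. This is ruled out by the following estimate, proved in Section \ref{SecCurv}.

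\begin{proposition}\label{IntroCURV}
For every $\kappa>0$ there exist $\e_0,\eta>0$ such that every $\kappa$-admissible triple with $\e\le\e_0$ satisfies $K\ge\eta\,e^f$ on $M$.
\end{proposition}

For the scalar curvature of steady Ricci solitons, a bound of this form is due to Chow, Lu and Yang \cite{CLY}. In Section \ref{SecLin} we deduce from Proposition \ref{IntroCURV} that the linearized system with a source of order $e^{2f}$ has a unique solution of order $e^f$. These rates are exactly the ones needed: the torsion term and the quadratic terms are of order $e^{2f}$, and a small perturbation of order $e^f$ keeps the curvature positive.

To fix the gauge, consider two pairs $(g,f)$ and $(\hat g,\hat f)=(g+h,f+u)$, let $(\bar g,\bar f)$ be their arithmetic mean, and define
\begin{equation}\label{gauge}
\begin{split}
\omega(g,f;\hat g,\hat f)&\coloneqq \dv_{\bar g}h-\imath_{\n^{\bar g}\bar f}\,h+d\left(u-\tfrac12\tr_{\bar g}h\right),\\
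\|(h,u)\|_{g,f}&\coloneqq\sup_M\,e^{-f}\sum_{j=0}^3\left(|\n^jh|_g+|\n^ju|_g\right).
\end{split}
\end{equation}
The $1$-form $\omega$ is a weighted version of DeTurck's gauge \cite{DeT}. It is computed at the midpoint so that it changes sign when the two pairs are exchanged. In Section \ref{SecDef} we prove the next result.

\begin{proposition}\label{IntroDEF}
For every $\kappa>0$ there exist $\e_1\in(0,\e_0]$ and $\delta,C>0$ with the following property. If $(g,f,\e)$ is $\kappa$-admissible and $\e,t\in[0,\e_1]$, then exactly one smooth pair $(g_t,f_t)$ solves \eqref{Sys} with $t$ in place of $\e$ and satisfies
\[
\omega(g,f;g_t,f_t)=0,\qquad \|(g_t-g,f_t-f)\|_{g,f}\le\delta.
\]
Moreover, $(g_\e,f_\e)=(g,f)$, $\|(g_t-g_s,f_t-f_s)\|_{g,f}\le C|t-s|$ for $s,t\in[0,\e_1]$, and $g_t$ is complete with sectional curvature at least $\frac\eta2e^f$.
\end{proposition}

The general scheme, namely inverting the weighted Lichnerowicz operator of a positively curved soliton and then removing the gauge, is the one used by Deruelle \cite{Der2} for expanding Ricci solitons. For linear analysis on steady Ricci solitons, see \cite{Der1,MSW}.

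Starting from $\e=0$, Proposition \ref{IntroDEF} adds torsion to a Ricci soliton. This gives the following theorem, which is proved in Section \ref{SecEx} together with the Main Theorem.

\begin{theorem}\label{IntroEX}
For every $\kappa>0$ there exist $\e_2,C>0$ such that the following holds. Let $(M^3,g,f)$ be a complete, positively curved, steady gradient Ricci soliton, normalized by $R+|\n f|^2=1$ and $\max f=0$, with $K\ge\kappa$ at the tip. For $t\in[0,\e_2]$, let $(g_t,f_t)$ be given by Proposition \ref{IntroDEF} and let $H_t\coloneqq\sqrt{2t}\,e^{f_t}\vol_{g_t}$. Then $(g_t,H_t)$ is a complete steady GRS with potential $f_t$, and
\begin{enumerate}[i)]
\item\label{EXi} $g_t$ has positive sectional curvature;
\item\label{EXii} $\|(g_t-g,f_t-f)\|_{g,f}\le Ct$, and $g_t-g$ and $H_t$ decay exponentially;
\item\label{EXiii} the distance functions of $g_t$ and $g$ differ by at most $Ct$, so the two metrics have the same asymptotic cone;
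\item\label{EXiv} $g_t$ and $g$ have the same isometries;
\item\label{EXv} if $\tilde g_s$ is obtained in this way from a second Ricci soliton $\tilde g$, then $g_t$ and $\tilde g_s$ are homothetic if and only if $t=s$ and $g$ is isometric to $\tilde g$.
\end{enumerate}
\end{theorem}

Since the constants in Proposition \ref{IntroDEF} depend only on $\kappa$ and the gauge condition is symmetric, we can also start from $\e>0$ and remove the torsion. In Section \ref{SecClass} this leads to a converse, which extends the theorems of \cite{Lai2} to small torsion.

\begin{theorem}\label{IntroCLASS}
For every $\kappa>0$ there exists $\e_3>0$ such that the following holds. Let $(g,H)$ be a complete, positively curved, steady GRS of gradient type on a $3$-manifold. Assume that its potential attains its maximum at a point $p$ where
\[
K(p)\ge\kappa\,R(p),\qquad |H|^2(p)\le\e_3\,R(p).
\]
Then, up to homothety and the sign of $H$, it is one of the solitons of Theorem \ref{IntroEX}. In particular,
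\begin{enumerate}[i)]
\item $g$ admits an effective isometric $\OO(2)$-action, and its asymptotic cone is a sector of angle $\theta\in[0,\pi)$;
\item if $\theta=0$ and $H\not\equiv0$, then $(g,\pm H)$ is homothetic to one of the $\SO(3)$-invariant solitons of \cite{PR}.
\end{enumerate}
\end{theorem}

These results are perturbative in the torsion: we do not determine the largest possible $t_\theta$, and for $\theta=0$ we recover only the solitons of \cite{PR} with $q$ sufficiently negative.

\medskip\noindent
{\bf Notation.} We write $R$ for the scalar curvature and $\Delta=\tr\n^2$ on tensors, and we set $\Delta_{\pm f}=\Delta\mp\n_{\n f}$ and $\dv_f=\dv-\imath_{\n f}$. For a $1$-form $\omega$, we let $\cD\omega=\frac12\mathcal L_{\omega^\sharp}g$. The curvature acts on symmetric $2$-tensors by $(\Rc h)_{ij}=R_{ikjl}h^{kl}$, with the sign for which $\Rc g=\Ric$. We abbreviate $\mu=\e e^{2f}$. The letter $C$ stands for positive constants depending at most on $\kappa$, which may change from line to line.

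\section{Steady solitons in dimension three: the equations}\label{SecEq}

From now on $\dim M=3$. If $H=w\vol_g$, then $\cH_{g,H}=2w^2g$ and $|H|^2=6w^2$, and \eqref{GRS} with $X=\n f$ reads
\begin{equation}\label{GRS3}
\Ric+\n^2f=\tfrac12w^2g,\qquad \dv(\n w-w\n f)=0.
\end{equation}
The second equation holds whenever $w$ is a constant multiple of $e^f$. Thus every solution of \eqref{Sys} gives a steady GRS with $H=\sqrt{2\e}\,e^f\vol_g$.

For an arbitrary pair $(g,f)$ and an arbitrary $1$-form $\omega$, the contracted Bianchi identity and the Ricci identity give
\begin{align}
2\dv_f(\Ric+\n^2f)&=d\left(R+2\Delta f-|\n f|^2\right),\label{Bianchi0}\\
2\dv_f\cD\omega&=\Delta_f\omega+d\dv_f\omega+\imath_{\omega^\sharp}(\Ric+\n^2f).\label{Bochner}
\end{align}
The function on the right of \eqref{Bianchi0} is Perelman's weighted scalar curvature \cite{Per}. The next lemma shows that our choice of $w$ is no restriction.

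\begin{lemma}\label{Lemw}
Let $(g,f,w)$ solve \eqref{GRS3}. If $f$ has a critical point $p$ with $\n^2f(p)<0$, then $w=ke^f$ for some constant $k$.
\end{lemma}
\begin{proof}
By \eqref{Bianchi0} and \eqref{GRS3}, the form $d(w^2)-w^2df$ is exact, so $d(w^2)\wedge df=0$. By the Morse lemma, $p$ is interior to a closed ball $B$ whose boundary is a sphere contained in a level set of $f$, and on which $df\ne0$. Then $w^2$, and hence $w$, is constant on $\partial B$. The function $e^{-f}w$ solves $\dv(e^f\n(e^{-f}w))=0$ and is constant on $\partial B$. It is constant on $B$ by the maximum principle, and on $M$ by unique continuation \cite{Aro}.
\end{proof}

We now set
\[
\cE_\e(g,f)\coloneqq\Ric+\n^2f-\e e^{2f}g,\qquad \cS_\e(g,f)\coloneqq R+2\Delta f-|\n f|^2-\e e^{2f}+1.
\]
Since $2\dv_f(\mu g)=d\mu$, identity \eqref{Bianchi0} becomes
\begin{equation}\label{Bianchi}
2\dv_f\cE_\e(g,f)=d\,\cS_\e(g,f).
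\end{equation}
If $\cE_\e=0$, then $\Delta f=3\mu-R$, and $\cS_\e=1+5\mu-R-|\n f|^2$ is constant. This is the conservation law of \cite[Prop.~4.33]{GFS} used in \cite{PR}. Hence \eqref{Sys} is equivalent to $\cE_\e=0$, $\cS_\e=0$, and its solutions satisfy
\begin{equation}\label{Lapf}
\Delta f=3\mu-R=|\n f|^2-1-2\mu.
\end{equation}
Note that \eqref{Sys} is unchanged when $(f,\e)$ is replaced by $(f-c,\e e^{2c})$, $c\in\R$.

We shall need the first variations of the above quantities in the direction $(\dot g,\dot f)=(h,u)$. The standard formulas (see \cite[Thm.~1.174]{Bes}) give
\begin{equation}\label{varRic}
\Ric'(h)=-\tfrac12\Delta h-\Rc h+\tfrac12(\Ric\circ h+h\circ\Ric)+\cD\dv h-\tfrac12\n^2\tr h
\end{equation}
and
\[
\begin{split}
\dot R&=-\Delta\tr h+\dv\dv h-\langle\Ric,h\rangle,\\
(\n^2f)^{\cdot}&=\n^2u+\tfrac12\n_{\n f}h-\cD(\imath_{\n f}h)+\tfrac12(\n^2f\circ h+h\circ\n^2f),\\
(\Delta f)^{\cdot}&=\Delta u-\langle h,\n^2f\rangle-\langle\dv h-\tfrac12d\tr h,df\rangle,\\
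(|\n f|^2)^{\cdot}&=2\langle du,df\rangle-h(\n f,\n f).
\end{split}
\]
Put $v\coloneqq u-\frac12\tr h$ and $\omega_1\coloneqq\dv_fh+dv$. Adding these formulas at a pair with $\Ric+\n^2f=\mu g$, we obtain
\begin{equation}\label{var}
\begin{split}
(\Ric+\n^2f)^{\cdot}&=-\tfrac12(\Delta_fh+2\Rc h)+\mu h+\cD\omega_1,\\
(R+2\Delta f-|\n f|^2)^{\cdot}&=\Delta_fv-\mu\tr h+\dv_f\omega_1.
\end{split}
\end{equation}

\begin{lemma}\label{LemRic}
If $\Ric+\n^2f=\mu g$, then
\begin{equation}\label{EqRic}
\Delta_f\Ric+2\Rc\,\Ric=2\mu\,\Ric+\n^2\mu+(\Delta\mu)g.
\end{equation}
\end{lemma}
\begin{proof}
Apply the linear operator $\Ric'$ to both sides of the hypothesis. From \eqref{varRic} and the Bianchi identity,
\[
\Ric'(\Ric)=-\tfrac12\Delta\Ric-\Rc\,\Ric+\Ric\circ\Ric,\qquad \Ric'(\mu g)=-\tfrac12\left(\n^2\mu+(\Delta\mu)g\right).
\]
The naturality of the Ricci tensor gives
\[
\Ric'(\n^2f)=\tfrac12\mathcal L_{\n f}\Ric=\tfrac12\n_{\n f}\Ric+\mu\,\Ric-\Ric\circ\Ric,
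\]
and \eqref{EqRic} follows.
\end{proof}

We end the section by showing that the metric of an admissible triple determines the remaining data, including the scale.

\begin{lemma}\label{LemDet}
Let $(g,f,\e)$ and $(\tilde g,\tilde f,\tilde\e)$ be admissible triples on $M$ with $\e,\tilde\e<\frac13$. If $\tilde g=ag$ for a constant $a>0$, then $a=1$, $\tilde\e=\e$ and $\tilde f=f$.
\end{lemma}
\begin{proof}
By \eqref{Sys}, $R\le1+5\e$, with equality exactly where $\n f=0$ and $\mu=\e$. These are the maximum points of $f$ (when $\e=0$, use that $f$ is concave). Hence $R$, $f$ and $\tilde f$ have the same maximum points. At such a point $p$, the trace of \eqref{EqRic} and \eqref{Lapf} give
\[
\Delta R+2|\Ric|^2=2\e R+4\Delta\mu=2\e R+8\e(3\e-R),
\]
that is,
\[
\frac{\Delta R+2|\Ric|^2}{R^2}(p)=24y^2-6y,\qquad y\coloneqq\frac{\e}{1+5\e}\in\left[0,\tfrac18\right).
\]
The left-hand side is scale invariant, and $24y^2-6y$ is injective on $[0,\frac18)$. Thus $\tilde\e=\e$. The two scalar curvatures then have the same maximum, so $a=1$.

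Differentiating the second equation of \eqref{Sys} and using the first one, we get $dR=2\,\imath_{\n f}(\Ric+4\e e^{2f}g)$. The tensor in parentheses is positive definite. Therefore, along any curve issuing from $p$, the functions $f$ and $\tilde f$ solve the same first order ODE with initial value $0$, and so they agree.
\end{proof}

\section{A curvature estimate}\label{SecCurv}

This section is devoted to Proposition \ref{IntroCURV}. By \eqref{Lapf}, the potential of an admissible triple has no minimum. Hence $M$ is non-compact, and it is diffeomorphic to $\R^3$ by the Gromoll--Meyer theorem \cite{GM}.

\begin{lemma}\label{LemBdd}
There are universal constants $C_j$ such that every admissible triple with $\e\le1$ has injectivity radius at least $\pi/\sqrt3$ and satisfies $|\n^j\Rm|+|\n^{j+1}f|\le C_j$ for all $j\ge0$.
\end{lemma}
\begin{proof}
By \eqref{Sys}, $R+|\n f|^2\le6$. Thus the sectional curvatures lie in $(0,3]$, and $\n f$ and $\n^2f$ are bounded. A complete non-compact manifold with sectional curvatures in $(0,\Lambda]$ has injectivity radius at least $\pi/\sqrt\Lambda$, see \cite{GM} and \cite[App.~B]{CK}. Consequently, every point $x$ is the centre of a harmonic chart of uniform size in which $g$ and $f-f(x)$ are uniformly bounded in $C^{1,\alpha}$ \cite[Ch.~11]{Pet}. In such a chart
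\[
\Delta f=|\n f|^2-1-2\mu,\qquad \Delta(g_{ij})=2(\n^2f-\mu g)_{ij}+Q_{ij}(g,\partial g),
\]
with $Q_{ij}$ universal. Suppose that $g$ and $f-f(x)$ are bounded in $C^{m,\alpha}$, $m\ge1$. On a smaller ball, the Schauder estimates for the first equation bound $f-f(x)$ in $C^{m+1,\alpha}$, and those for the second equation then do the same for $g$. The lemma follows by induction.
\end{proof}

For a $\kappa$-admissible triple, let $r$ denote the distance from the tip $p$. By Lemma \ref{LemBdd}, $K$ is Lipschitz with a universal constant. So there is $r_0=r_0(\kappa)>0$ such that $K\ge\kappa/2$ on $\{r\le r_0\}$. We set $\beta\coloneqq\kappa r_0/4$.

\begin{lemma}\label{Lemf}
Let $(g,f,\e)$ be $\kappa$-admissible with $\e\le\min\{1,\kappa/2,\beta^2\}$, and let $\gamma$ be a unit speed geodesic with $\gamma(0)=p$. Then $\varphi\coloneqq f\circ\gamma$ satisfies $\varphi'(s)\le-\kappa s/2$ on $[0,r_0]$ and $\varphi'(s)\le-\beta$ on $[r_0,+\infty)$. In particular, $p$ is the only critical point of $f$, and
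\begin{equation}\label{decay}
f\le-\tfrac\kappa4\min\{r,r_0\}^2,\qquad f\le-\beta(r-r_0).
\end{equation}
\end{lemma}
\begin{proof}
We have $\varphi'(0)=0$ and $\varphi''=\e e^{2\varphi}-\Ric(\gamma',\gamma')$. On $[0,r_0]$ this gives $\varphi''\le\e-\kappa\le-\kappa/2$, whence the first claim and $\varphi'(r_0)\le-2\beta$. Suppose that $s_1>r_0$ is the first point where $\varphi'=-\beta$ after $r_0$. Then $\varphi(s)\le-\beta(s-r_0)$ on $[r_0,s_1]$, so
\[
\varphi'(s_1)\le-2\beta+\e\int_{r_0}^{s_1}e^{-2\beta(s-r_0)}ds\le-2\beta+\frac{\e}{2\beta}<-\beta,
\]
a contradiction.
\end{proof}

The following identity, valid for every tensor field $\sigma$, will be used twice:
\begin{equation}\label{conj}
e^{-f}\Delta_f(e^f\sigma)=\Delta_{-f}\sigma+(\Delta f)\sigma=\Delta_{-f}\sigma+(3\mu-R)\sigma.
\end{equation}

\begin{proof}[Proof of Proposition \ref{IntroCURV}]
Let $\eta\in(0,\frac13]$ satisfy $\eta(1+1/r_0)\le\kappa/2$; it will be decreased below. Assume that
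\begin{equation}\label{eps0}
\e\le\e_0\coloneqq\min\{\kappa/2,\beta^2,\eta^2\}.
\end{equation}

We first derive a differential inequality for $z\coloneqq e^{-f}K$, following Hamilton's computation for the Ricci flow \cite{Ham}. For a unit vector $V$, the tensor $E\coloneqq\frac R2g-\Ric$ gives the sectional curvature $E(V,V)$ of $V^\perp$. Fix $x\in M$, and let $e_1,e_2,e_3$ be an orthonormal eigenbasis of $E$ at $x$, with eigenvalues $K(x)=a_1\le a_2\le a_3$. Then $R=2(a_1+a_2+a_3)$, and the eigenvalues of $\Ric$ are $a_2+a_3$, $a_1+a_3$, $a_1+a_2$. By Lemma \ref{LemBdd}, the right-hand side of \eqref{EqRic} has norm at most $C\mu$. Hence \eqref{EqRic} and its trace give
\[
\begin{split}
(\Delta_fE)(e_1,e_1)&\le-|\Ric|^2+2(\Rc\,\Ric)(e_1,e_1)+C\mu=-2(a_1^2+a_2a_3)+C\mu\\
&=-Ra_1+2a_1^2-2(a_2-a_1)(a_3-a_1)+C\mu\\
&\le-Ra_1+2a_1^2+C\mu.
\end{split}
\]
Extend $e_1$ to a unit vector field $V$ near $x$ by parallel transport along the geodesics issuing from $x$, so that $\n V$ and $\Delta V$ vanish at $x$. The smooth function $\tilde z\coloneqq e^{-f}E(V,V)$ satisfies $\tilde z\ge z$, with equality at $x$. By \eqref{conj} the terms containing $R$ cancel, and we get
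\begin{equation}\label{zineq}
\Delta_{-f}\tilde z\le e^f\left(2z^2+C\e\right)\quad\text{at }x.
\end{equation}

We now compare $z$ with a barrier. For $0<\tau\le\eta\beta^2/2$, consider the decreasing function
\[
\psi(s)\coloneqq\eta\left(1+\frac1s\right)-\tau s.
\]
We claim that $z\ge\psi(r)$ on $\{r\ge r_0\}$. This holds where $r=r_0$, since there $z\ge\kappa/2$. Moreover, $z-\psi(r)\to+\infty$ at infinity because $z>0$. If the claim fails, then $z-\psi(r)$ has a negative minimum at a point $x$ with $r(x)>r_0$, and $0<z(x)<\eta(1+1/r_0)$.

As $r$ need not be smooth at $x$, we use Calabi's argument \cite{Cal}. Let $\gamma$ be a minimizing unit speed geodesic from $p$ to $x$, and let $r_s\coloneqq s+d(\gamma(s),\cdot)$ for small $s>0$. This function is smooth near $x$ and $r_s\ge r$, with equality at $x$. Hence $\tilde z-\psi(r_s)$ has a local minimum at $x$. The Laplacian comparison theorem and Lemma \ref{Lemf} give $\Delta_{-f}r_s\le\frac2{r-s}-\beta$ at $x$. Since $\psi'<0$, letting $s\to0$ we find that, at $x$,
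\[
\Delta_{-f}\tilde z\ge\psi''(r)+\psi'(r)\left(\frac2r-\beta\right)=\frac{\eta\beta}{r^2}-\tau\left(\frac2r-\beta\right)\ge\frac{\eta\beta-\tau/\beta}{r^2}\ge\frac{\eta\beta}{2r^2},
\]
where we used $\frac2r-\beta\le\frac1{\beta r^2}$. On the other hand, \eqref{zineq} and \eqref{eps0} give $\Delta_{-f}\tilde z\le C\eta^2e^f$ at $x$, and $r^2e^f\le C$ by \eqref{decay}. Therefore $\eta\beta\le C\eta^2$, with $C$ independent of $\eta$ and $\tau$. This is false once $\eta=\eta(\kappa)$ is small enough, and the claim follows.

Letting $\tau\to0$, we obtain $z\ge\eta$ on $\{r\ge r_0\}$. On the remaining ball, $z\ge\kappa/2\ge\eta$.
\end{proof}

\section{The linear problem}\label{SecLin}

Let $(g,f,\e)$ be $\kappa$-admissible with $\e\le\e_0$. Fix $\alpha=\frac12$, and define the global H\"older norms of tensor fields by means of the uniform charts of Lemma \ref{LemBdd}. For $\nu=1,2$, let $C^{m,\alpha}_\nu$ be the Banach space of tensor fields $\zeta$ of a given type for which
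\[
\|\zeta\|_{m,\alpha;\nu}\coloneqq\|e^{-\nu f}\zeta\|_{C^{m,\alpha}}<+\infty.
\]
Since $f\le0$ and the derivatives of $f$ are bounded, the following maps are bounded by constants depending only on $m$: the inclusions $C^{m,\alpha}_2\subset C_1^{m,\alpha}\subset C^{m,\alpha}$, the derivative $\n:C^{m+1,\alpha}_\nu\to C^{m,\alpha}_\nu$, and the product $C^{m,\alpha}_1\times C^{m,\alpha}_1\to C^{m,\alpha}_2$.

We consider the operator $L\coloneqq\Delta_f+A$, where $A=0$ on functions and on $1$-forms, and $A=2\Rc$ on symmetric $2$-tensors.

\begin{proposition}\label{PropLin}
Let $m\in\{0,1\}$. For every $y\in C_2^{m,\alpha}$ there is a unique $\zeta\in C_1^{2,\alpha}$ with $L\zeta=y$. This solution, denoted by $L^{-1}y$, satisfies
\[
\|L^{-1}y\|_{m+2,\alpha;1}\le C\|y\|_{m,\alpha;2}.
\]
\end{proposition}
\begin{proof}
Let $h$ be a symmetric $2$-tensor with eigenvalues $h_i$, and let $K_{ij}>0$ be the sectional curvatures of the coordinate planes of an orthonormal eigenbasis. Then
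\[
\langle\Rc h,h\rangle=2\sum_{i<j}K_{ij}h_ih_j\le\sum_{i<j}K_{ij}(h_i^2+h_j^2)=\sum_i\Ric_{ii}\,h_i^2\le\left(\tfrac R2-K\right)|h|^2.
\]
As $R\ge6K$, we have $\langle A\sigma,\sigma\rangle\le(R-2K)|\sigma|^2$ in all three cases.

Write $\zeta=e^f\sigma$. By \eqref{conj}, the equation $L\zeta=y$ becomes
\[
\tilde L\sigma\coloneqq\Delta_{-f}\sigma+(3\mu-R+A)\sigma=e^{-f}y.
\]
From \eqref{eps0} we have $3\mu\le\eta e^f$, so Proposition \ref{IntroCURV} gives $2K-3\mu\ge\eta e^f$. Therefore every $\sigma$ of class $C^2$ satisfies
\begin{equation}\label{key}
\tfrac12\Delta_{-f}|\sigma|^2\ge\langle\tilde L\sigma,\sigma\rangle+\eta e^f|\sigma|^2.
\end{equation}

We prove existence first. Let $Y\coloneqq\sup e^{-2f}|y|$. By Lemma \ref{Lemf}, the sets $\Omega_i\coloneqq\{f>-i\}$ form an exhaustion of $M$ by bounded smooth domains. Suppose that $\tilde L\sigma_i=e^{-f}y$ in $\Omega_i$ and $\sigma_i=0$ on $\partial\Omega_i$. At an interior maximum point of $|\sigma_i|^2$, inequality \eqref{key} gives $0\ge-Ye^f|\sigma_i|+\eta e^f|\sigma_i|^2$. Thus
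\[
\sup_{\Omega_i}|\sigma_i|\le Y/\eta.
\]
Taking $y=0$, we see that this Dirichlet problem has at most one solution, so it has exactly one by the Fredholm alternative. By the interior Schauder estimates, a subsequence of $(\sigma_i)$ converges in $C^2_{\mathrm{loc}}$ to a solution $\sigma$ on $M$ with $|\sigma|\le Y/\eta$. The coefficients of $\tilde L$ are controlled by Lemma \ref{LemBdd}, so the same estimates yield
\[
\|\sigma\|_{C^{m+2,\alpha}}\le C\left(\|e^{-f}y\|_{C^{m,\alpha}}+\sup|\sigma|\right)\le C\|y\|_{m,\alpha;2}.
\]

For uniqueness, let $\tilde L\sigma=0$ with $\sigma$ and $\n\sigma$ bounded. By \eqref{key}, $\frac12\dv(e^f\n|\sigma|^2)\ge\eta e^{2f}|\sigma|^2$. Integrating against a $1$-Lipschitz cut-off function equal to $1$ on $\{r\le j\}$ and to $0$ on $\{r\ge j+1\}$, we get
\[
\eta\int_{\{r\le j\}}e^{2f}|\sigma|^2\le\sup_M\left(|\sigma||\n\sigma|\right)\int_{\{r\ge j\}}e^f.
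\]
The volume growth is at most cubic, so by \eqref{decay} the right-hand side tends to zero as $j\to+\infty$. Hence $\sigma=0$.
\end{proof}

\section{Deformation of admissible triples}\label{SecDef}

We now prove Proposition \ref{IntroDEF}, and then show that the deformation can be reversed. Let $(g,f,\e)$ be $\kappa$-admissible with $\e\le\e_0$. Our unknown is a pair $\xi=(h,v)$, consisting of a symmetric $2$-tensor and a function, to which we associate
\[
u\coloneqq v+\tfrac12\tr_gh,\qquad(\hat g,\hat f)\coloneqq(g+h,f+u),\qquad\omega\coloneqq\omega(g,f;\hat g,\hat f).
\]
Observe that
\begin{equation}\label{norms}
C^{-1}\|\xi\|_{2,\alpha;1}\le\|(h,u)\|_{g,f}\le C\|\xi\|_{3,\alpha;1}.
\end{equation}
A hat on an operator means that it is computed with $(\hat g,\hat f)$. For small $\xi$ and $t\in[0,1]$, define
\[
F_t(\xi)\coloneqq\left(-2\cE_t(\hat g,\hat f)+2\hat{\cD}\omega,\ \ \cS_t(\hat g,\hat f)-\widehat{\dv}_{\hat f}\,\omega\right).
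\]
We let $L$ act on the two components of $\xi$ separately, and we set $N_t(\xi)\coloneqq F_t(\xi)-L\xi$.

\begin{lemma}\label{LemN}
We have $N_\e(0)=0$. Moreover, there is $\rho_0>0$, depending only on $\kappa$, such that for $m\in\{0,1\}$, for $s,t\in[0,1]$, and for $\xi,\zeta$ of norm at most $\rho\le\rho_0$ in $C_1^{m+2,\alpha}$,
\[
\begin{split}
\|N_t(\xi)-N_t(\zeta)\|_{m,\alpha;2}&\le C(\rho+t+\e)\,\|\xi-\zeta\|_{m+2,\alpha;1},\\
\|N_t(\xi)-N_s(\xi)\|_{m,\alpha;2}&\le C|t-s|.
\end{split}
\]
\end{lemma}
\begin{proof}
We have $F_t(\xi)=F_0(\xi)+te^{2\hat f}(2\hat g,-1)$ and $F_0(0)=\mu\,(-2g,1)$. The form $\omega$ vanishes at $\xi=0$, and its linearization there is $\omega_1$. Hence \eqref{var} gives
\[
DF_0(0)\xi=L\xi-\mu\,(2h,\tr h).
\]
Setting $Q(\xi)\coloneqq F_0(\xi)-F_0(0)-DF_0(0)\xi$, we obtain
\begin{equation}\label{EqN}
N_t(\xi)=Q(\xi)+e^{2f}\left[te^{2u}(2g+2h,-1)-\e\,(2g+2h,\tr h-1)\right].
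\end{equation}
In particular $N_\e(0)=0$, and the second estimate holds.

At each point, $F_0(\xi)$ is a universal smooth function of the jet $J\xi=(\xi,\n\xi,\n^2\xi)$ and of $\Rm$, $\n f$, $\n^2f$; it does not involve $f$ itself. By Taylor's formula and Lemma \ref{LemBdd}, the difference $Q(\xi)-Q(\zeta)$ is a sum of products of three factors: a coefficient bounded in $C^{m,\alpha}$, a component of $J\xi$ or $J\zeta$, and a component of $J(\xi-\zeta)$. Its norm in $C_2^{m,\alpha}$ is thus at most $C\rho\|\xi-\zeta\|_{m+2,\alpha;1}$. Finally, the square bracket in \eqref{EqN} is a Lipschitz function of $\xi$ with values in $C^{m,\alpha}$, with constant $C(t+\e)$. This proves the first estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{IntroDEF}]
We begin with the equation $F_t(\xi)=0$. By Proposition \ref{PropLin}, a small $\xi\in C_1^{2,\alpha}$ solves it if and only if it is a fixed point of $T_t\coloneqq-L^{-1}N_t$. By Lemma \ref{LemN}, we can fix $\rho=\rho(\kappa)>0$ such that, for $\e,t\le\rho$ and $m=0,1$, the map $T_t$ has Lipschitz constant at most $\frac12$ on the closed ball $B_m$ of radius $\rho$ in $C_1^{m+2,\alpha}$. Moreover $\|T_t(0)\|_{3,\alpha;1}\le C|t-\e|$. So, if $\e,t\le\e_1$ with $\e_1$ small, $T_t$ maps $B_1$ into itself and has a fixed point $\xi_t\in B_1$. We have $\xi_\e=0$, and the second estimate of Lemma \ref{LemN} gives
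\begin{equation}\label{Lip}
\|\xi_t-\xi_s\|_{3,\alpha;1}\le C|t-s|.
\end{equation}
In particular $\|\xi_t\|_{3,\alpha;1}\le C\e_1$. Let $(g_t,f_t)$ be the pair $(\hat g,\hat f)$ associated with $\xi_t$. The linearization of $F_t$ at $\xi_t$ has principal symbol close to that of $\Delta$, so it is elliptic, and $\xi_t$ is smooth by elliptic regularity \cite[Appendix]{Bes}.

Next, we show that $\omega=0$ for $\xi=\xi_t$. We know that $\cE_t(\hat g,\hat f)=\hat{\cD}\omega$ and $\cS_t(\hat g,\hat f)=\widehat{\dv}_{\hat f}\,\omega$. Substituting in \eqref{Bianchi} and using \eqref{Bochner}, both for the pair $(\hat g,\hat f)$, we get
\[
\hat\Delta_{\hat f}\,\omega+\imath_{\omega^\sharp}\left(\widehat{\Ric}+\hat\n^2\hat f\right)=0,
\]
where the index is raised with $\hat g$. The coefficients of the second order operator $\hat\Delta_{\hat f}-\Delta_f$ have norm at most $C\e_1$ in $C_1^{0,\alpha}$. The same is true of $\widehat\Ric+\hat\n^2\hat f$, since $\Ric+\n^2f=\e e^{2f}g$. Furthermore, $\omega\in C_1^{2,\alpha}$ because $\xi_t\in C^{3,\alpha}_1$. Proposition \ref{PropLin} for $1$-forms now yields
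\[
\|\omega\|_{2,\alpha;1}\le C\|\Delta_f\omega\|_{0,\alpha;2}\le C\e_1\|\omega\|_{2,\alpha;1}.
\]
Thus $\omega=0$ if $\e_1$ is small, and $(g_t,f_t)$ solves \eqref{Sys} with parameter $t$.

By \eqref{norms}, we can choose $\delta$ so that $\|(h,u)\|_{g,f}\le\delta$ implies $\xi\in B_0$. Any pair as in the statement then gives a fixed point of $T_t$ in $B_0$, and there is at most one. After decreasing $\e_1$, the pair $(g_t,f_t)$ satisfies this bound. The Lipschitz estimate in the statement follows from \eqref{norms} and \eqref{Lip}.

Finally, for small $\e_1$ we have $\frac12g\le g_t\le2g$, so $g_t$ is complete. The sectional curvatures of a tangent plane with respect to $g_t$ and $g$ differ by at most $C\e_1e^f$. By Proposition \ref{IntroCURV}, those of $g_t$ are at least $\frac\eta2e^f$ once $C\e_1\le\eta/2$.
\end{proof}

We call $(g_t,f_t)$ the {\em $t$-deformation} of $(g,f,\e)$. It does not depend on $\kappa$: if Proposition \ref{IntroDEF} applies with two values of $\kappa$, then both pairs satisfy the bound with the larger $\delta$, and so they coincide. By uniqueness, the $t$-deformation commutes with pull-back by diffeomorphisms.

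\begin{proposition}\label{PropRev}
For every $\kappa>0$ there exists $\e_2\in(0,\e_1]$ with the following property. Let $(g,f,\e)$ be $\kappa$-admissible and let $\e,t\in[0,\e_2]$. Then $f_t$ attains its maximum $c$, and $|c|\le\frac12$. The triple $(g_t,f_t-c,te^{2c})$ is $\frac\kappa2$-admissible, the numbers $te^{2c}$ and $\e e^{2c}$ do not exceed $\e_1(\kappa/2)$, and the $\e e^{2c}$-deformation of this triple is $(g,f-c)$.
\end{proposition}
\begin{proof}
We have $|f_t-f|\le C\e_2$ and $f\to-\infty$ at infinity. Hence $f_t$ attains its maximum $c$ at some point $p'$, and $|c|\le C\e_2$. Then $f(p')\ge-C\e_2$, so \eqref{decay} gives $r(p')\le C\sqrt{\e_2}$ for small $\e_2$. As $K$ is Lipschitz, the sectional curvatures of $g_t$ at $p'$ are at least $\kappa-C\sqrt{\e_2}$. All assertions but the last one follow by taking $\e_2$ small.

The pair $(g,f-c)$ solves \eqref{Sys} with parameter $\e e^{2c}$, and by \eqref{gauge}
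\[
\omega(g_t,f_t-c;g,f-c)=-\omega(g,f;g_t,f_t)=0.
\]
The metrics $g$ and $g_t$ are uniformly equivalent, the difference of their Levi-Civita connections is bounded together with two derivatives, and $f_t-c-f$ is bounded. Therefore
\[
\|(g-g_t,f-f_t)\|_{g_t,f_t-c}\le C\|(g_t-g,f_t-f)\|_{g,f}\le C\e_2,
\]
which is at most $\delta(\kappa/2)$ for small $\e_2$. The uniqueness in Proposition \ref{IntroDEF} concludes the proof.
\end{proof}

\section{Existence of generalized flying wings}\label{SecEx}

\begin{proof}[Proof of Theorem \ref{IntroEX}]
The triple $(g,f,0)$ is $\kappa$-admissible. Let $\e_2$ be as in Proposition \ref{PropRev}. By Section \ref{SecEq}, $(g_t,H_t)$ is a steady GRS with potential $f_t$. Completeness, \ref{EXi}) and \ref{EXii}) follow from Proposition \ref{IntroDEF} and \eqref{decay}.

To prove \ref{EXiii}), let $\gamma$ be a minimizing geodesic of either $g$ or $g_t$. Since $\frac12g\le g_t\le2g$, the part of $\gamma$ contained in $\{r\le j+1\}$ has length at most $C(j+1)$ in both metrics. By \eqref{decay},
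\[
\int_\gamma e^f\le C\sum_{j\ge0}(j+1)e^{-\beta j}\le C.
\]
As $|g_t-g|\le Cte^f$, the two lengths of $\gamma$ differ by at most $Ct$. The same then holds for the distance functions, and this bounded difference disappears in the blow-down limit.

We prove \ref{EXiv}) and \ref{EXv}) together. Note that $\e_0\le\frac19$ by \eqref{eps0}, so Lemma \ref{LemDet} applies to all the triples below. Let $\Phi$ be a diffeomorphism with $\Phi^*\tilde g=g$. Then $\Phi^*\tilde f=f$ by Lemma \ref{LemDet}, and hence $\Phi^*\tilde g_t=g_t$.

Conversely, suppose that $\Phi^*\tilde g_s=ag_t$ with $a>0$. Let $c\coloneqq\max f_t$ and $\tilde c\coloneqq\max\tilde f_s$. By Proposition \ref{PropRev}, the triples
\[
(g_t,f_t-c,te^{2c}),\qquad(\Phi^*\tilde g_s,\Phi^*\tilde f_s-\tilde c,se^{2\tilde c})
\]
are admissible, with $0$-deformations $(g,f-c)$ and $(\Phi^*\tilde g,\Phi^*\tilde f-\tilde c)$. By Lemma \ref{LemDet} the two triples are equal. Thus $\Phi^*\tilde g=g$ and $\Phi^*\tilde f-\tilde c=f-c$. Taking maxima gives $c=\tilde c$, and then $t=s$. This proves \ref{EXv}), and the case $\tilde g=g$, $s=t$ of the two implications proves \ref{EXiv}).
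\end{proof}

We use the following results on Ricci solitons. Part a) is due to Bryant \cite{Bry} for $\theta=0$ and to Lai \cite[Thm.~1.1]{Lai3} for $\theta>0$. Part b) is due to Lai, see \cite{Lai1} and \cite[Thms.~1.1, 1.3, 1.4]{Lai2}.

\begin{theorem}\label{Known}
\leavevmode
\begin{enumerate}[a)]
\item For every $\theta\in[0,\pi)$ there is a complete, positively curved, steady gradient Ricci soliton $(g_\theta,f_\theta)$ on $\R^3$ whose asymptotic cone is a sector of angle $\theta$. For $\theta>0$ it is $\Z_2\times\OO(2)$-invariant. For $\theta=0$ it is the Bryant soliton, which up to homothety is the only complete non-flat rotationally symmetric steady gradient Ricci soliton on $\R^3$.
\item Let $(M^3,g,f)$ be a complete, positively curved, steady gradient Ricci soliton. Then $f$ has a critical point, $g$ admits an effective isometric $\OO(2)$-action, and its asymptotic cone is a sector of angle $\theta\in[0,\pi)$. If $\theta=0$, then $g$ is homothetic to the Bryant soliton.
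\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
The potential $f_\theta$ is strictly concave, so its critical point $p$ is its unique maximum point. Normalize the soliton by $R(p)=1$ and $f_\theta(p)=0$, and apply Theorem \ref{IntroEX} with $\kappa=K(p)$. We obtain complete, positively curved solitons $(g_{\theta,t},H_{\theta,t})$ for $0<t<t_\theta\coloneqq\e_2(\kappa)$, and $H_{\theta,t}$ vanishes nowhere. By \ref{EXiii}) and \ref{EXiv}), $g_{\theta,t}$ has the same asymptotic cone and the same isometries as $g_\theta$. By \ref{EXv}), different pairs $(\theta,t)$ give non-homothetic metrics. The isometries preserve the potential by Lemma \ref{LemDet} and Proposition \ref{PropRev}, so those which preserve the orientation also preserve $H_{\theta,t}$.

Finally, suppose that $\SO(3)$ acts effectively by isometries of $g_{\theta,t}$. Then it preserves $g_\theta$ and $f_\theta$, so it fixes $p$ and acts on the tangent space at $p$ by the standard representation. Hence $g_\theta$ is rotationally symmetric, and $\theta=0$ by Theorem \ref{Known}.
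\end{proof}

\begin{remark}
For every $\theta_0<\pi$, the number $t_\theta$ can be taken independent of $\theta\in[0,\theta_0]$. Indeed, by Lai's compactness theorem \cite[Thm.~1.2]{Lai3}, every sequence of normalized solitons $g_{\theta_i}$ with $\theta_i\le\theta_0$, pointed at the tips, subconverges smoothly to the Bryant soliton or to a flying wing. Thus $K(p)$ has a positive lower bound on $[0,\theta_0]$. The solitons $g_{\theta,t}$ are Lipschitz in $t$ by Proposition \ref{IntroDEF}. We do not claim continuity in $\theta$, which is related to the uniqueness problem for flying wings discussed in \cite{Lai3}.
\end{remark}

\section{Solitons with small torsion}\label{SecClass}

\begin{proof}[Proof of Theorem \ref{IntroCLASS}]
Assume that $\e_3\le\min\{\kappa,\frac12\}$. Write $H=w\vol_g$ and normalize the potential by $f(p)=0$. Since $\frac12w^2=\frac1{12}|H|^2$, equation \eqref{GRS3} gives
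\[
\n^2f(p)\le\left(\frac{\e_3}{12}-2\kappa\right)R(p)\,g<0.
\]
By Lemma \ref{Lemw}, after changing the sign of $H$ if necessary, $w=\sqrt{2\e}\,e^f$ with $0\le\e\le\e_3R(p)/12$. By \eqref{Bianchi}, the function $R+|\n f|^2-5\e e^{2f}$ is constant, and its value at $p$ is at least $\frac7{12}R(p)>0$. The hypotheses are invariant under homothety, so we may assume that this constant is $1$. Then $1\le R(p)\le\frac{12}7$, and $(g,f,\e)$ is $\kappa$-admissible with $\e\le\e_3/7$.

Now require also that $\e_3\le\min\{\e_2(\kappa),\e_2(\kappa/2)\}$. Let $(g^o,f^o)$ be the $0$-deformation of $(g,f,\e)$, and let $c\coloneqq\max f^o$ and $t\coloneqq\e e^{2c}$. By Proposition \ref{PropRev}, the triple $(g^o,f^o-c,0)$ is $\frac\kappa2$-admissible and its $t$-deformation is $(g,f-c)$. Since $|c|\le\frac12$, we have $t\le\e_3\le\e_2(\kappa/2)$. Moreover $H=\sqrt{2t}\,e^{f-c}\vol_g$. Hence $(g,H)$ is obtained from the Ricci soliton $g^o$ as in Theorem \ref{IntroEX}.

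In particular, $g$ and $g^o$ have the same isometries and the same asymptotic cone, so i) follows from Theorem \ref{Known}. If $\theta=0$, then $g^o$ is the Bryant soliton, and $g$, $f$ and $H$ are $\SO(3)$-invariant. Suppose in addition that $\e>0$. The homothetic soliton $(\e g,\e H)$ has torsion $\sqrt2\,e^f\vol_{\e g}$, which is the normalization of \cite{PR,CW}. By \cite[Thms.~1.1, 1.2]{CW}, a complete $\SO(3)$-invariant soliton on $\R^3$ with this normalization is determined by the constant $\Delta f-|\n f|^2+2e^{2f}=6q+5$. In our case \eqref{Lapf} gives $6q+5=-1/\e\le-14$. Thus $q<-\frac{35}{12}$, and the soliton belongs to the family of \cite{PR}.
\end{proof}

\end{document}
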